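\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\logit}{logit}

\begin{document}
\title{Optimal Contracting with Manipulable Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\small\noindent
A principal decides when to terminate an agent whose type she infers from a Brownian signal. The bad type can secretly raise the drift of the signal at a cost. \citet{egmsw} solve this game without commitment and leave optimal contracting as an open problem. We solve that problem for all parameter values, allowing arbitrary communication and private randomization. No optimal contract induces manipulation. The principal offers a choice between a scheduled exit and a test, and the optimal test is unique. It tracks a score whose sensitivity to performance is an explicit trapezoid or triangle, capped by the cost of manipulation. Greater transparency always helps a committed principal, and the signal can keep its value as the players become patient. Both conclusions fail without commitment. We also solve the problem in which the principal can pay the agent.

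\vspace{2mm}
\noindent\textit{Keywords}: Dynamic contracts, signal manipulation, sequential testing

\vspace{1mm}
\noindent\textit{JEL codes}: C73, D82, D83, D86
\end{quotation}

\section{Introduction}

Investors, employers, and regulators often decide whether to end a relationship by watching a measure that the other party can inflate. A start-up can buy subscribers with discounts, and a salesperson can book orders that will later be cancelled. The party who watches can frequently set terms in advance. She can specify which records lead to termination, and how she will treat an agent who admits that his prospects are poor. A rule that responds sharply to performance separates good agents from bad ones quickly, but it also rewards a bad agent for inflating the measure.

\citet{egmsw} study this situation when the principal cannot commit. A good type generates a Brownian signal with positive drift, a bad type can reproduce that drift at a cost, and the principal receives random opportunities to terminate. In the unique Markov equilibrium, more transparency can hurt her, and the signal becomes useless as the players grow patient. The authors attribute the last result to her lack of commitment and observe that ``optimal contracting in this setting remains an open problem.''\footnote{Section 8 of arXiv:2007.08762.}

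We solve this problem. It combines a persistent private type with a hidden action, and the two players may discount at different rates. The principal may exchange messages with the agent and randomize in secret. Nor can manipulation be assumed away, since optimal static tests can rely on it \citep{prs}.

Our starting point is the information budget of \citet{cd}. They observe that a bad type refrains from imitation only if the stakes attached to the evidence stay below his cost of imitation, so that his incentive constraint acts as a capacity constraint on learning. Their principal spends this capacity on conclusive Poisson tests. Here the signal is given, and the budget caps the sensitivity of the agent's prospects to it. We find the shadow price of this budget, which takes the form of a manipulation strategy. The bad type never uses that strategy. Its availability nevertheless bounds the payoff of every contract, and a test that respects the budget attains the bound.

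The optimal contract offers two options. The bad type chooses an exit schedule that ignores performance. The good type chooses a test, which keeps a score and terminates at any opportunity at which the score exceeds a cutoff. As a function of the score, the sensitivity to performance rises linearly, stays flat while the budget binds, and then falls linearly. The flat part is absent when manipulation is expensive.

Two benchmarks show what commitment and noise contribute. The first is the equilibrium without commitment. With a common discount rate, the optimal test turns out to be the equilibrium termination rule with a weakly more lenient cutoff. The second is a noiseless signal. The committed principal's payoff increases strictly with transparency and converges to its noiseless level. With a common and vanishing discount rate, she obtains the larger of her no-information payoff and a fraction $\kappa$ of her full-information payoff, where $\kappa$ is the share of the agent's flow benefit that full imitation would consume.

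Two extensions vary the available instruments. Reports can be dispensed with if and only if the discount rates are equal. If the principal can pay the agent and is at least as patient as he is, she uses the same family of tests and pays, if at all, only for choosing the exit.

\subsection{Related literature}

The closest paper is \citet{egmsw}, whose model we keep unchanged. \citet{em} study its patient limit in discrete time, and \citet{elo} construct Nash equilibria of a related fraud-detection game. In these papers the stopping rule must be a best response. With equal discount rates, our optimality conditions coincide with the agent's equilibrium conditions in \citet{egmsw}, so for that case the existence and shape of a solution are already contained in their analysis. What is new is that these conditions certify optimality among all contracts, together with their extension to unequal rates and the contract that results.

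From \citet{cd} we take the information budget, the verification of effort through an exact payoff gap, and the use of full imitation to bound commitment payoffs. Their commitment benchmark has conclusive signals and a common discount rate, and the single deviation to full imitation gives a tight bound. With Brownian noise, the deviation that gives a tight bound is partial and depends on the history.

In static models, \citet{fk} and \citet{ball} show that a committed receiver should underuse manipulable data, and \citet{sz} show that commitment to an approval standard makes precision valuable again. \citet{mc19,mc22} designs stopping mechanisms for a privately informed agent who cannot inflate the signal.

Several of our tools are standard. The sensitivity of a continuation value to a Brownian signal is central to \citet{san}, and keeping track of the value of a misreporting type goes back to \citet{fp}. Certifying a test by a least favorable alternative is the method of \citet{huber}; \citet{tanaka} find such a saddle point in a continuous-time detection game. Our exit schedules exploit the attitudes toward random dates that discounting induces \citep{ddgo,bk}.

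\paragraph{Roadmap.}
Section~\ref{s:model} defines contracts, and Section~\ref{s:cond} derives the budget and its price. Section~\ref{s:opt} states the main theorem. Sections~\ref{s:eq} and~\ref{s:noise} treat the benchmarks, Section~\ref{s:ext} the extensions, and Section~\ref{s:end} concludes. Proofs are in Appendix~\ref{s:proofs}.

\section{Model}\label{s:model}

A principal (she) and an agent (he) interact at times $t\ge0$. The agent knows his type, which is bad ($B$) with probability $p\in(0,1)$ and good ($G$) otherwise. Both observe
\[
dX_t=\psi a_t\,dt+dW_t,
\]
where $W$ is a standard Brownian motion and $\psi>0$ measures transparency. For the good type, $a\equiv1$. The bad type privately chooses his manipulation $a_t\in[0,1]$.

The principal can terminate only at the jump times of an independent Poisson process $J$ with rate $\lambda>0$. Let $T\le\infty$ be the termination time. She receives $w_B>0$ when she terminates a bad type, $-w_G<0$ when she terminates a good type, and nothing otherwise. Until $T$, the good type receives flow $u+c$ and the bad type receives $u+(1-a_t)c$, where $u,c>0$. The agent discounts at rate $r_A>0$ and the principal at rate $r_P>0$.\footnote{In the notation of \citet{egmsw}, $r_A=r_1$, $r_P=r_2$, $w_B=w_{NI}$, and $w_G=-w_I$. We have divided the signal by its volatility.} Write
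\begin{gather*}
\kappa:=\frac{c}{u+c},\qquad k:=r_A\kappa,\qquad \delta:=r_P-r_A,\\
\bar v:=\frac{\lambda}{\lambda+r_A},\qquad \bar v_P:=\frac{\lambda}{\lambda+r_P},\qquad
\omega_B:=pw_B,\qquad \omega_G:=(1-p)w_G .
\end{gather*}
Each type's payoff is $(u+c)/r_A$ times one minus his \emph{loss}. The good type's loss is $\E_G e^{-r_AT}$, and the bad type's is
\[
\E_B\Big[e^{-r_AT}+k\int_0^Te^{-r_At}a_t\,dt\Big].
\]
The principal's payoff is
\[
\Pi=\omega_B\,\E_Be^{-r_PT}-\omega_G\,\E_Ge^{-r_PT}.
\]
With full information she would obtain $\omega_B\bar v_P$, and with no information $(\omega_B-\omega_G)^+\bar v_P$. As in the original model there are no transfers. Section~\ref{s:pay} adds them.

\subsection{Contracts and tests}

We work on the canonical space of $(X,J,\zeta)$, where $\zeta$ collects both players' randomization devices. Under $\Pp^0$ the three are independent and $X$ is a standard Brownian motion. Let $\mathcal F_t$ be generated by $\zeta$ and the paths of $X$ and $J$ up to $t$. A progressively measurable manipulation $a$ induces, by Girsanov's theorem, a law $\Pp^a$ under which $W^a_t:=X_t-\psi\int_0^ta_s\,ds$ is a Brownian motion and $J$ is still Poisson. These laws are equivalent on each $\mathcal F_t$. The good type generates $\Pp^1$.

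\begin{definition}\label{d:contract}
A \emph{contract} consists of a communication protocol and a termination rule, to which the principal commits, and a best response for each type. The principal may condition on past signals, opportunities, and messages, and on her own randomization. The agent may condition on past signals and messages and on his own randomization. Both types have the same messaging plans, and each plan determines an $(\mathcal F_t)$-stopping time $T$ that is infinite or a jump time of $J$.
\end{definition}

All results also hold if the agent observes $J$.

\begin{definition}
A \emph{test} is a process $h$ with values in $[0,\lambda]$ that is predictable with respect to $X$. It is run by terminating at an opportunity at time $t$ with probability $h_t/\lambda$. Its survival process is $S^h_t:=\exp(-\int_0^th_s\,ds)$. A \emph{schedule} is a deterministic test.
\end{definition}

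Let $C(h,a)$ be the bad type's loss from manipulation $a$ under test $h$, and let $L(h):=\E^1e^{-r_PT}$. If $a$ is adapted to $X$, then
\begin{equation}\label{e:CL}
C(h,a)=\E^a\!\int_0^\infty\! e^{-r_At}S^h_t(h_t+ka_t)\,dt,\qquad
L(h)=\E^1\!\int_0^\infty\! e^{-r_Pt}S^h_th_t\,dt .
\end{equation}

\begin{lemma}\label{l:reduce}
For every termination time $T$ as in Definition~\ref{d:contract} there is a test $h$, the \emph{induced test}, such that $\Pp^a(T>t\mid X_s,s\le t)=S^h_t$ for all $t$ and all $a$ adapted to $X$. Under any manipulation, the law of $T$ is that of some schedule.
\end{lemma}

\section{Incentive and optimality conditions}\label{s:cond}

We first describe which tests deter manipulation. We then find the best way to give the bad type a prescribed loss, and conditions under which a test is optimal for the good type.

\subsection{The information budget}

\begin{lemma}\label{l:budget}
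Let $h$ be a test, and let $v$ and $z$ be bounded processes, predictable with respect to $X$, such that
\begin{equation}\label{e:score}
dv_t=\big[(r_A+h_t)v_t-h_t\big]dt-z_t\,dX_t .
\end{equation}
Then, for every manipulation $a$,
\begin{equation}\label{e:gap}
C(h,a)=v_0+\E^a\int_0^Te^{-r_At}a_t(k-\psi z_t)\,dt .
\end{equation}
\end{lemma}

We call $v_t$ the \emph{score}. It is the continuation loss of a bad type who does not manipulate. By \eqref{e:gap}, not manipulating is optimal exactly when, almost everywhere,
\begin{equation}\label{e:budget}
\psi z_t\le k .
\end{equation}
This is the Brownian form of the budget in \citet{cd}. The left side is the amount by which the good type's score drifts down relative to the bad type's, so the budget limits the speed at which the test separates them.

\subsection{Exit schedules}

For $v\in[0,\bar v]$, define the \emph{exit schedule}
\[
g^v_t:=\lambda\one_{\{t\ge d\}}\quad\text{if }r_P\le r_A,\qquad\qquad
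g^v_t:=\lambda\one_{\{t<d\}}\quad\text{if }r_P>r_A,
\]
where $d\in[0,\infty]$ is chosen so that $\E e^{-r_AT}=v$. The first form is a grace period, with $v=\bar ve^{-r_Ad}$. The second is a window of risk followed by tenure, with $v=\bar v(1-e^{-(r_A+\lambda)d})$. Under $g^v$, the value of $\E e^{-r_PT}$ is
\begin{equation}\label{e:Phi}
\Phi(v):=\begin{cases}
\bar v_P\,(v/\bar v)^{r_P/r_A},& r_P\le r_A,\\[1mm]
\bar v_P\big[1-(1-v/\bar v)^{(r_P+\lambda)/(r_A+\lambda)}\big],& r_P>r_A .
\end{cases}
\end{equation}
The function $\Phi$ is concave and strictly increasing, and $\Phi(0)=0$. If $r_P=r_A$, then $\Phi(v)=v$.

\begin{lemma}\label{l:exit}
Every schedule has $v:=\E e^{-r_AT}\in[0,\bar v]$ and $\E e^{-r_PT}\le\Phi(v)$. If $r_P\ne r_A$, equality holds only for $g^v$.
\end{lemma}

\subsection{The price of the budget}

Let $\Lambda(y):=\lambda\one_{\{y\ge0\}}$.

\begin{definition}\label{d:sol}
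A \emph{budget solution} is a Lipschitz function $\sigma:\R\to(0,1]$ and a function $V:\R\to[0,\bar v]$ with a bounded, locally Lipschitz derivative, such that
\begin{gather}
(r_A+\Lambda)V-\Lambda=\delta V'+\tfrac12\psi^2\sigma^2(V'+V'')+k(1-\sigma)\quad\text{a.e.},\label{e:ode}\\
\psi^2\sigma V'\le k,\quad\text{with equality wherever }\sigma<1.\label{e:cs}
\end{gather}
\end{definition}

Given a budget solution and a starting point $y\in\R$, let the \emph{index} $Y$ solve
\begin{equation}\label{e:index}
dY_t=\big[\delta-\tfrac12\psi^2\sigma(Y_t)^2\big]dt-\psi\sigma(Y_t)\,(dX_t-\psi\,dt),\qquad Y_0=y .
\end{equation}
The coefficients are bounded and Lipschitz, so $Y$ is a function of the observed signal. Define a test and a \emph{shadow manipulation} by
\[
h^y_t:=\Lambda(Y_t),\qquad \hat a^y_t:=1-\sigma(Y_t).
\]
By Girsanov's theorem,
\begin{equation}\label{e:M}
Y_t=y+\delta t+\log M_t,\qquad M_t:=\frac{d\Pp^{\hat a^y}}{d\Pp^1}\Big|_{\mathcal F_t}.
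\end{equation}
Up to a trend, the index is thus the log-likelihood ratio that an observer would compute if she believed that the bad type used $\hat a^y$. Condition \eqref{e:cs} is complementary slackness: the shadow manipulation is positive only where the budget binds. Finally, set
\begin{gather*}
K:=\Big(1-\int_{-\infty}^0e^xV(x)\,dx\Big)^{-1},\\
U(y):=K\int_{-\infty}^ye^xV(x)\,dx,\qquad D(y):=Ke^y-1-U(y).
\end{gather*}
Since $D(0)=0$ and $D'=Ke^y(1-V)>0$, the sign of $D(y)$ is the sign of $y$.

\begin{lemma}\label{l:dual}
Fix a budget solution and $y\in\R$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Under $h^y$, equation \eqref{e:score} holds with $v_t=V(Y_t)$ and $z_t=\psi\sigma(Y_t)V'(Y_t)$. For every $a$, $C(h^y,a)\ge V(y)$, with equality at $a\equiv0$ and at $a=\hat a^y$.
\item For every test $h$,
\begin{equation}\label{e:dual}
Ke^y\,C(h,\hat a^y)-L(h)=U(y)-\Delta_y(h),
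\end{equation}
where
\[
\Delta_y(h):=\E^1\int_0^\infty e^{-r_Pt}S^h_t\,|D(Y_t)|\,|h_t-h^y_t|\,dt .
\]
Moreover, $\Delta_y(h)=0$ if and only if $h=h^y$ almost everywhere.
\end{enumerate}
\end{lemma}

Suppose that a test imposes a loss of at least $V(y)$ on the bad type, whatever he does. It then imposes that loss when he uses $\hat a^y$, and \eqref{e:dual} gives $L(h)\ge L(h^y)$. The competing test need not be Markov or respect the budget.

\section{Optimal contract}\label{s:opt}

\subsection{Characterization}

Let $\xi$ and $\eta$ be the unique positive roots of
\begin{equation}\label{e:roots}
\tfrac12\psi^2\xi(\xi+1)+\delta\xi=r_A,\qquad
\tfrac12\psi^2\eta(\eta-1)-\delta\eta=r_A+\lambda .
\end{equation}
The cutoff $v^*$ and the budget solution in the next statement are constructed in Section~\ref{s:regions}.

\begin{theorem}\label{t:main}
For all parameter values there is exactly one budget solution. Its function $V$ increases strictly from $0$ to $\bar v$, and there is a unique $y_0$ with
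\begin{equation}\label{e:y0}
\omega_GKe^{y_0}=\omega_B\Phi'(V(y_0)).
\end{equation}
Let $v_0:=V(y_0)$ and $v^*:=V(0)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textbf{(Contract)} The following contract is optimal. The agent reports his type at time zero. Report $B$ leads to the exit schedule $g^{v_0}$, and report $G$ leads to the test $h^{y_0}$. Both types report truthfully, and the bad type does not manipulate. The principal obtains
\begin{equation}\label{e:value}
\Pi^*=\omega_B\Phi(v_0)+\omega_G\big[U(y_0)-Ke^{y_0}v_0\big].
\end{equation}
\item \textbf{(Test)} The test terminates at the first opportunity at which the score is at least $v^*$. The score starts at $v_0$ and follows \eqref{e:score} with
\begin{equation}\label{e:trap}
z_t=\min\Big\{\psi\xi v_t,\ \frac{k}{\psi},\ \psi\eta(\bar v-v_t)\Big\}.
\end{equation}
\item \textbf{(Uniqueness)} In every optimal contract, the good type's induced test is $h^{y_0}$, and the bad type has loss $v_0$ and does not manipulate before termination, up to null sets. If $r_P\ne r_A$, the bad type's termination time has the law given by $g^{v_0}$.
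\end{enumerate}
\end{theorem}

The principal can remove the bad type sooner only by making the test less attractive to him, which exposes the good type to more risk. Equation \eqref{e:y0} equates these two margins. The prior and her stakes affect only the starting score. They have no effect on the cutoff or on how the score moves.

The selection among best responses is inessential. The good type strictly prefers the test, so replacing $g^{v_0}$ by $g^{v_0-\varepsilon}$ makes truthful reports and zero manipulation uniquely optimal, at a cost that vanishes with $\varepsilon$.

\subsection{Regions}\label{s:regions}

We construct $V$ as the solution of $V'=q(V)$ with $V(0)=v^*$, and set $\sigma=s\circ V$, for functions $q$ and $s$ of the score. Define
\[
\bar q:=\frac{k}{\psi^2},\qquad v_L:=\frac{\bar q}{\xi},\qquad v_R:=\bar v-\frac{\bar q}{\eta},\qquad
\bar k:=\frac{\psi^2\bar v\,\xi\eta}{\xi+\eta}.
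\]
Then $v_L<v_R$ if and only if $k<\bar k$.

\paragraph{Slack budget.}
If $k\ge\bar k$, take
\[
s\equiv1,\qquad q(v)=\min\{\xi v,\eta(\bar v-v)\},\qquad v^*=\frac{\eta\bar v}{\xi+\eta}.
\]
The sensitivity \eqref{e:trap} is a triangle, and the index is the ordinary log-likelihood ratio with trend $\delta$.

\paragraph{Binding budget.}
If $k<\bar k$, the sensitivity is a trapezoid. Take $s=1$ outside $(v_L,v_R)$, with $q(v)=\xi v$ on $[0,v_L]$ and $q(v)=\eta(\bar v-v)$ on $[v_R,\bar v]$. On $[v_L,v_R]$, consider the Riccati equation
\begin{equation}\label{e:ric}
\tfrac12k\bar q\,s'(v)=\delta\bar q+\big[k+\chi-(r_A+\chi)v\big]s(v)-\tfrac12k\,s(v)^2 .
\end{equation}
Let $s_-$ solve it with $\chi=0$ and $s_-(v_L)=1$, and let $s_+$ solve it with $\chi=\lambda$ and $s_+(v_R)=1$. The proof shows that, while positive, these two branches meet exactly once. Their meeting point is $v^*$. Take $s=s_-$ on $[v_L,v^*]$, $s=s_+$ on $[v^*,v_R]$, and $q=\bar q/s$ on both intervals.

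The substitution $s=\bar qf'/f$ turns \eqref{e:ric} into
\[
\tfrac12k\bar qf''+\big[(r_A+\chi)v-\chi-k\big]f'-\delta f=0,
\]
which is Hermite's equation after a change of variable. Finding the optimal contract therefore requires solving only two scalar equations, one for $v^*$ and one for $y_0$.

\section{No-commitment benchmark}\label{s:eq}

We use the following result of \citet[Lemma~1 and Theorem~1]{egmsw}. Without commitment there is a unique Markov equilibrium in which manipulation is Lipschitz in the posterior probability of the bad type and both value functions are $C^1$, and $C^2$ outside a finite set. The principal terminates when this posterior is above a cutoff $p^*\in(0,1)$. Manipulation is bounded away from one and vanishes at posteriors near zero and one.

Write $\logit p:=\log(p/(1-p))$, and define $p^C$ by $p^C/(1-p^C)=Kw_G/w_B$.

\begin{proposition}\label{p:eq}
Suppose that $r_P=r_A$.
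\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The equilibrium termination rule and manipulation are $h^y$ and $\hat a^y$ with $y=\logit p-\logit p^*$. The optimal test is $h^{y_0}$ with $y_0=\logit p-\logit p^C$.
\item If $k\ge\bar k$, then $p^C=p^*$ and the principal's equilibrium payoff is $\Pi^*$.
\item If $k<\bar k$, then $p^C>p^*$ and her equilibrium payoff is strictly below $\Pi^*$ at every prior.
\end{enumerate}
\end{proposition}

A principal without commitment is willing to discount the evidence only if it is in fact manipulated. A committed principal discounts it in the same way while the bad type does not manipulate. She also tolerates a higher index before terminating.

\section{Noiseless benchmark}\label{s:noise}

Suppose that any shortfall from the good type's drift were seen at once. The principal could then follow a schedule $g$ until she saw a shortfall, and terminate at the next opportunity. A bad type who imitated until $t$ would lose
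\[
c_t(g):=\int_0^te^{-r_As}S^g_s(g_s+k)\,ds+e^{-r_At}S^g_t\,\bar v .
\]
Accordingly, define $\underline c(g):=\inf_{t\ge0}c_t(g)\in[0,\bar v]$ and
\[
\Pi^\infty:=\sup_g\big\{\omega_B\Phi(\underline c(g))-\omega_GL(g)\big\},
\]
where the supremum is over schedules. This value does not depend on $\psi$.

\begin{proposition}\label{p:limit}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textbf{(Transparency)} $\Pi^*$ is strictly increasing in $\psi$.
\item \textbf{(Convergence)} For every $n>1$,
\begin{equation}\label{e:rate}
0\le\Pi^\infty-\Pi^*\le\omega_B\,\Phi\Big(\min\Big\{\bar v,\frac{\kappa\sqrt{r_A\log n}}{\psi}\Big\}\Big)+\frac{\omega_G}{n}.
\end{equation}
Hence $\Pi^*\to\Pi^\infty$ as $\psi\to\infty$. If $r_P=r_A$, then
\[
\Pi^\infty=\omega_B\min\{\kappa,\bar v\}+(\bar v-\kappa)^+\Big(\omega_B-\frac{\omega_G}{1-\kappa}\Big)^+ .
\]
\item \textbf{(Patience)} Let $r_A\to0$ with $r_P=\rho r_A$, holding $\rho>0$ and the other primitives fixed. Then
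\[
\Pi^*\to\max_{x\in[0,1]}\Big\{\omega_B\big[\kappa+(1-\kappa)x\big]^{\min\{\rho,1\}}-\omega_G\,x^{\max\{\rho,1\}}\Big\}.
\]
For $\rho=1$ the limit is $\max\{\kappa\omega_B,\ \omega_B-\omega_G\}$.
\end{enumerate}
\end{proposition}

In \citet{egmsw}, the equilibrium payoff tends to the no-information payoff as $\psi\to\infty$ if opportunities are frequent. It does so as well when a common discount rate tends to zero. In that patient limit, commitment is therefore strictly valuable exactly when $(1-\kappa)\omega_B<\omega_G$. It never restores the full-information payoff $\omega_B$, because a bad type can always imitate forever.

\section{Extensions}\label{s:ext}

We first take one instrument away from the principal and then give her another.

\subsection{Contracts without reports}

Call a contract \emph{report-free} if its termination time does not depend on the agent's messages.

\begin{proposition}\label{p:free}
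If $r_P=r_A$, running $h^{y_0}$ on both types attains $\Pi^*$. For each $\varepsilon\in(0,1)$ there is then also a report-free contract with payoff $(1-\varepsilon)\Pi^*$ under which zero manipulation is the unique best response. If $r_P\ne r_A$, the supremum of payoffs over report-free contracts is strictly below $\Pi^*$.
\end{proposition}

A report is useful only because it lets the principal deliver the bad type's loss at the dates she prefers. With a common discount rate she is indifferent among all such timings.

\subsection{Payments}\label{s:pay}

Now let a contract also specify a nondecreasing, history-dependent process $I$ of cumulative payments to the agent. Payments reduce his loss by $\int e^{-r_At}dI_t$ and cost the principal $\gamma\int e^{-r_Pt}dI_t$, where $\gamma>0$ converts units. The agent has limited liability.\footnote{Otherwise screening is trivial. A flow fee of $u+c$ leaves both types without rent and indifferent about termination.} Define $y_1$ by $\omega_GKe^{y_1}=p\gamma$.

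\begin{proposition}\label{p:pay}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $r_P\le r_A$ and $y_1\ge y_0$, the contract of Theorem~\ref{t:main} remains optimal.
\item If $r_P\le r_A$ and $y_1<y_0$, let $m_1$ maximize $\omega_B\Phi(m)-p\gamma m$ on $[0,\bar v]$. It is optimal to follow report $G$ with the test $h^{y_1}$ and no payment, and report $B$ with the schedule $g^{m_1}$ and an immediate payment of $m_1-V(y_1)>0$.
\item If $r_P>r_A$, the supremum of the principal's payoffs is the full-information payoff.
\end{enumerate}
\end{proposition}

A bonus for performance would attract the bad type to the test. Severance pay draws him away from it and so permits a milder test. Case (iii) is degenerate: an impatient principal can compensate the agent almost for free by paying him in the distant future.

\section{Conclusion}\label{s:end}

The optimal contract in the model of \citet{egmsw} pairs a scheduled exit with a test whose response to performance is capped by the cost of manipulation. The cap removes manipulation altogether. The harm from transparency found in equilibrium is thus due to the lack of commitment, whereas the gap to full information for patient players is due to the manipulation technology itself.

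Our argument uses two types and a linear cost of manipulation, as the original model does. We have not characterized the best report-free contract when discount rates differ, beyond showing that it falls short of the optimum.

\appendix
\section{Proofs}\label{s:proofs}

We use one fact about diffusions \citep{sv}. A diffusion in $\R^d$ with bounded Lipschitz coefficients and uniformly positive definite covariance gives positive probability to every nonempty open set at every positive time. We call this the \emph{support theorem}. We also repeatedly use
\begin{equation}\label{e:acct}
\E e^{-rT}=1-r\int_0^\infty e^{-rt}\,\Pp(T>t)\,dt .
\end{equation}

\subsection{Proofs of results in Sections~\ref{s:model} and~\ref{s:cond}}

\begin{proof}[Proof of Lemma~\ref{l:reduce}]
For a fixed signal path, let $S_t$ be the probability over $(J,\zeta)$ that $T>t$. It depends on the path only up to $t$, and $S_0=1$. For $s<t$, the event $\{T>s\}$ is independent of the later increments of $J$. If it occurs and $J$ does not jump in $(s,t]$, then $T>t$. Hence
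\[
e^{-\lambda(t-s)}S_s\le S_t\le S_s .
\]
So $-\log S$ is nondecreasing and $\lambda$-Lipschitz, and the upper limit of its left difference quotients is a test $h$ with $S=S^h$. If $a$ is adapted to $X$, the density of $\Pp^a$ with respect to $\Pp^0$ on $\mathcal F_t$ is a function of $X$ and leaves the conditional law of $(J,\zeta)$ unchanged. This proves the first claim. For arbitrary $a$, the process $J$ is $(\mathcal F_t)$-Poisson under $\Pp^a$, so the same inequalities hold for $\Pp^a(T>t)$. This proves the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:budget}]
Use the filtration generated by $X$, $J$, the agent's randomization, and the termination lotteries held so far. In it, $W^a$ is a Brownian motion and $T$ has intensity $h$. Before $T$, the bounded process
\[
e^{-r_At}v_t\one_{\{t<T\}}+e^{-r_AT}\one_{\{t\ge T\}}
\]
has $\Pp^a$-drift
\[
e^{-r_At}\big[-r_Av_t+(r_A+h_t)v_t-h_t-\psi z_ta_t+h_t(1-v_t)\big]=-e^{-r_At}\psi z_ta_t .
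\]
Taking expectations and letting $t\to\infty$ gives
\begin{equation}\label{e:term}
\E^ae^{-r_AT}=v_0-\E^a\int_0^Te^{-r_At}\psi z_ta_t\,dt .
\end{equation}
Adding the cost of manipulation yields \eqref{e:gap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:exit}]
Let $S$ be the survival function. Since $e^{-\lambda t}\le S_t\le1$, we have $v\in[0,\bar v]$, and each endpoint is attained by only one schedule. Let $v\in(0,\bar v)$ and $f:=S-S^{g^v}$, and suppose $f\not\equiv0$. By \eqref{e:acct}, $\int e^{-r_At}f_t\,dt=0$, so $f$ takes both signs. There is nothing more to prove if $\delta=0$.

If $\delta<0$, then $f\le0$ on $[0,d]$, and $S_t/S^{g^v}_t=S_te^{\lambda(t-d)}$ is nondecreasing after $d$. So $f\le0$ before some finite $t_0$ and $f\ge0$ after it. If $\delta>0$, then $f\ge0$ on $[0,d]$, and $f$ is nonincreasing after $d$. So $f\ge0$ before some finite $t_0$ and $f\le0$ after it. In both cases,
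\[
\int_0^\infty e^{-r_Pt}f_t\,dt=\int_0^\infty\big(e^{-\delta t}-e^{-\delta t_0}\big)e^{-r_At}f_t\,dt>0 .
\]
By \eqref{e:acct}, $\E e^{-r_PT}<\Phi(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:dual}]
\leavevmode
\step{Step 1: The bad type's problem.}
Since $\sigma>0$, the occupation-time formula shows that $Y$ spends zero time in any Lebesgue-null set. Since $V'$ is locally Lipschitz, It\^o's formula applies to $V(Y_t)$. The coefficient on $dX_t$ is $-\psi\sigma V'$. The coefficient on $dt$ is
\begin{align*}
\big(\delta-\tfrac12\psi^2\sigma^2+\psi^2\sigma\big)V'+\tfrac12\psi^2\sigma^2V''
&=\delta V'+\tfrac12\psi^2\sigma^2(V'+V'')+(1-\sigma)\psi^2\sigma V'\\
&=(r_A+\Lambda)V-\Lambda,
\end{align*}
by \eqref{e:cs} and \eqref{e:ode}. This is \eqref{e:score}. By \eqref{e:cs}, $k-\psi z_t\ge0$ and $\hat a^y_t(k-\psi z_t)=0$. Part (i) now follows from Lemma~\ref{l:budget}.

\step{Step 2: An equation for $U$.}
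Write $\ell(x):=Ke^x$ and
\[
R:=\ell\big[\delta V+\tfrac12\psi^2\sigma^2V'+k(1-\sigma)\big]+\lambda D^+-r_PU .
\]
This function is locally Lipschitz and tends to zero at $-\infty$. We have $U'=\ell V$ and $(\lambda D^+)'=\Lambda\ell(1-V)$ away from zero. Hence, almost everywhere,
\[
\frac{R'}{\ell}=\Big[\delta V'+\tfrac12\psi^2\sigma^2(V'+V'')+k(1-\sigma)-(r_A+\Lambda)V+\Lambda\Big]+\sigma'\big(\psi^2\sigma V'-k\big).
\]
The bracket vanishes by \eqref{e:ode}. The last term vanishes by \eqref{e:cs} where $\sigma<1$, and $\sigma'=0$ almost everywhere on $\{\sigma=1\}$. Thus $R\equiv0$.

\step{Step 3: The principal's problem.}
The function $U$ is $C^2$, with $U''-U'=\ell V'$. Under $\Pp^1$, the drift of $U(Y_t)$ is therefore
\[
\ell\big[\delta V+\tfrac12\psi^2\sigma^2V'\big]=r_PU-\lambda D^+-k\ell(1-\sigma).
\]
Fix a test $h$ and apply It\^o's formula to $e^{-r_Pt}S^h_tU(Y_t)$. By \eqref{e:M},
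\begin{equation}\label{e:change}
e^{-r_Pt}\ell(Y_t)=Ke^y\,e^{-r_At}M_t .
\end{equation}
Because $\sigma$ is bounded, $M$ is square integrable on finite horizons, so the stochastic integral is a martingale. Because $0\le U\le\ell$, the terminal term has expectation at most $Ke^ye^{-r_At}\to0$. Hence
\[
U(y)=\E^1\int_0^\infty e^{-r_Pt}S^h_t\big[k\hat a^y_t\ell(Y_t)+\lambda D(Y_t)^++h_tU(Y_t)\big]dt .
\]
Substitute $U=\ell-1-D$. The bracket becomes
\[
\ell(Y_t)\big(h_t+k\hat a^y_t\big)-h_t+\big[\lambda D(Y_t)^+-h_tD(Y_t)\big].
\]
By \eqref{e:change} and \eqref{e:CL}, the first term integrates to $Ke^yC(h,\hat a^y)$ and the second to $-L(h)$. Since $D(Y_t)$ has the sign of $Y_t$, the third equals $|D(Y_t)|\,|h_t-h^y_t|$. This proves \eqref{e:dual}. The last claim holds because $S^h_t\ge e^{-\lambda t}$ and $D(Y_t)\ne0$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

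\begin{proof}
\leavevmode
\step{Step 1: The equations in each region.}
If $V'=q(V)$ and $\sigma=s\circ V$, then $V''=qq'$. Equation \eqref{e:ode} becomes
\begin{equation}\label{e:q}
(r_A+\chi)v-\chi=\delta q+\tfrac12\psi^2s^2q(1+q')+k(1-s),
\end{equation}
with $\chi=0$ below $v^*$ and $\chi=\lambda$ above it. Take $s=1$. By \eqref{e:roots}, $q=\xi v$ solves \eqref{e:q} for $\chi=0$, and $q=\eta(\bar v-v)$ solves it for $\chi=\lambda$. If instead $q=\bar q/s$, then
\[
\tfrac12\psi^2s^2q(1+q')=\tfrac12k\big(s-\bar qs'/s\big),
\]
and multiplying \eqref{e:q} by $s$ gives \eqref{e:ric}.

\step{Step 2: The two branches meet.}
Suppose $v_L<v_R$. Substituting the initial conditions into \eqref{e:ric} and using \eqref{e:roots} gives
\[
s_-'(v_L)=-\xi/\bar q<0,\qquad s_+'(v_R)=\eta/\bar q>0 .
\]
At any point where a positive solution has $s'=0$, differentiating \eqref{e:ric} gives
\[
\tfrac12k\bar q\,s''=-(r_A+\chi)s<0 .
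\]
A first zero of $s_-'$ to the right of $v_L$ would have $s_-''\ge0$. A last zero of $s_+'$ to the left of $v_R$ would have $s_+''\ge0$. So, as long as they are positive, $s_-$ is strictly decreasing and $s_+$ is strictly increasing. In particular, neither blows up.

At a zero of either branch, \eqref{e:ric} gives $s'=2\delta/k$. If $\delta=0$, neither branch can reach zero, because the zero function is then a solution. Hence $s_-$ can reach zero only if $\delta<0$, and $s_+$ only if $\delta>0$. At least one branch is thus positive on all of $[v_L,v_R]$. If the other reaches zero, continue it by zero. Then $s_--s_+$ is continuous and strictly decreasing on $[v_L,v_R]$, positive at $v_L$, and negative at $v_R$. It has a unique zero $v^*$, and the common value of the branches there is positive.

\step{Step 3: Existence of a budget solution.}
In both regimes, $q$ is Lipschitz on $[0,\bar v]$, positive in the interior, and zero at the endpoints. So the solution of $V'=q(V)$ with $V(0)=v^*$ is an increasing bijection from $\R$ onto $(0,\bar v)$, and $V'$ is bounded and Lipschitz. The function $\sigma=s\circ V$ is Lipschitz, with values in $[s(v^*),1]$. Step~1 gives \eqref{e:ode}. By construction,
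\[
s(v)q(v)=\min\{\xi v,\ \bar q,\ \eta(\bar v-v)\},
\]
and $sq=\bar q$ wherever $s<1$. This gives \eqref{e:cs}. With Lemma~\ref{l:dual}(i), it also gives part (ii). The left side of \eqref{e:y0} increases strictly from $0$ to $\infty$ in $y_0$, and the right side is positive, continuous, and nonincreasing. So $y_0$ exists and is unique.

\step{Step 4: Uniqueness of the budget solution.}
Mark the objects of a second budget solution with tildes. Fix $\ell>0$, and choose $y$ and $\tilde y$ with $Ke^y=\tilde Ke^{\tilde y}=\ell$. Let $h$ and $\tilde h$ be the corresponding tests. Lemma~\ref{l:dual}, applied to both solutions, gives
\[
\tilde U(\tilde y)=\ell\tilde V(\tilde y)-L(\tilde h)\le\ell\,C(\tilde h,\hat a^y)-L(\tilde h)=U(y)-\Delta_y(\tilde h).
\]
By symmetry $U(y)\le\tilde U(\tilde y)$. Thus $\tilde h=h$ almost everywhere, and $\tilde V(\tilde y)=C(h,0)=V(y)$. If $K\ne\tilde K$, take $\ell$ strictly between them. Then $y$ and $\tilde y$ have opposite signs, so the tests differ on an initial time interval, a contradiction. Hence $\tilde K=K$ and $\tilde V=V$. By \eqref{e:cs}, $\tilde\sigma=\min\{1,\bar q/V'\}=\sigma$.

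\step{Step 5: The contract attains $\Pi^*$.}
Write $h^*:=h^{y_0}$, $\hat a:=\hat a^{y_0}$, and $\ell_0:=Ke^{y_0}$. After report $B$, manipulation is useless and either type loses $v_0$. After report $G$, the bad type loses at least $v_0$ by Lemma~\ref{l:dual}(i). The good type loses strictly less than $v_0$, by \eqref{e:term} with $a\equiv1$ and $z>0$. So the prescribed behavior is a best response for both types. By \eqref{e:dual}, $L(h^*)=\ell_0v_0-U(y_0)$, which gives \eqref{e:value}.

\step{Step 6: No contract does better.}
Fix any contract, with payoff $\Pi$. Let $h$ be the test induced by the good type's messaging plan. For the bad type's best response, set
\[
m:=\E_Be^{-r_AT},\qquad b:=\E_Be^{-r_PT},\qquad \mathcal E:=k\,\E_B\int_0^Te^{-r_At}a_t\,dt .
\]
The bad type could combine the good type's messaging plan with the manipulation $\hat a$. By Lemma~\ref{l:reduce}, he would then lose $C(h,\hat a)$. Hence $m+\mathcal E\le C(h,\hat a)$. Combining $\Pi=\omega_Bb-\omega_GL(h)$ with \eqref{e:dual}, \eqref{e:y0}, and \eqref{e:value} yields
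\begin{equation}\label{e:master}
\begin{aligned}
\Pi^*-\Pi={}&\omega_B\big[\Phi(m)-b\big]+\omega_B\big[\Phi(v_0)+\Phi'(v_0)(m-v_0)-\Phi(m)\big]\\
&+\omega_G\ell_0\big[C(h,\hat a)-m-\mathcal E\big]+\omega_G\ell_0\,\mathcal E+\omega_G\Delta_{y_0}(h).
\end{aligned}
\end{equation}
The first term is nonnegative by Lemmas~\ref{l:reduce} and~\ref{l:exit}, the second by concavity, and the third by the preceding inequality. The last two are nonnegative by definition. This proves part (i).

In an optimal contract all five terms vanish. The last two give $\mathcal E=0$ and $h=h^*$ almost everywhere. The third gives $m=C(h^*,\hat a)=v_0$, and the first gives $b=\Phi(v_0)$. Lemma~\ref{l:exit} completes the proof of part (iii).
\end{proof}

\subsection{Proofs of results in Sections~\ref{s:eq} and~\ref{s:noise}}

\begin{proof}[Proof of Proposition~\ref{p:eq}]
Measure the equilibrium posterior by its log-odds minus $\logit p^*$. In this coordinate, let $1-\sigma_e$ be the bad type's manipulation and $V_e\in[0,\bar v]$ his loss. By Bayes' rule, the coordinate follows \eqref{e:index} with $\delta=0$ and $\sigma=\sigma_e$. Outside a finite set, his Bellman equation is
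\[
(r_A+\Lambda)V_e-\Lambda=\min_{a\in[0,1]}\Big\{ka+\psi^2\sigma_e(1-a)V_e'+\tfrac12\psi^2\sigma_e^2(V_e''-V_e')\Big\},
\]
and the minimum is attained at $a=1-\sigma_e<1$. This gives \eqref{e:ode} and, by continuity, \eqref{e:cs}. The function $\sigma_e$ is Lipschitz and bounded away from zero. Outside a compact interval $\sigma_e=1$, so on each tail $V_e$ is a bounded solution of a linear equation with constant coefficients. Hence $V_e'$ is bounded, and by \eqref{e:ode} so is $V_e''$. Thus $(\sigma_e,V_e)$ is a budget solution, and it equals $(\sigma,V)$ by Theorem~\ref{t:main}. Since $\Phi'=1$, equation \eqref{e:y0} gives the stated $y_0$. This proves (i).

Consider the test started at $y=0$. Let $L_0$ be its value of $L$, and let $N_0$ be $\E e^{-r_AT}$ under its shadow manipulation. By \eqref{e:dual} and $D(0)=0$, we have $KV(0)-L_0=K-1$. The principal's equilibrium value is continuous, so she is indifferent at $p^*$:
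\[
p^*w_BN_0-(1-p^*)w_GL_0=p^*w_B-(1-p^*)w_G .
\]
Therefore
\[
\frac{p^C}{1-p^C}=\frac{w_G}{w_B}\,\frac{1-L_0}{1-V(0)},\qquad
\frac{p^*}{1-p^*}=\frac{w_G}{w_B}\,\frac{1-L_0}{1-N_0}.
\]
By Lemma~\ref{l:dual}(i), $V(0)-N_0$ is the expected cost of the shadow manipulation.

If $k\ge\bar k$, this cost is zero, so $p^C=p^*$. The equilibrium then runs $h^{y_0}$ without manipulation and yields $\omega_Bv_0-\omega_GL(h^{y_0})=\Pi^*$. If $k<\bar k$, then $\sigma<1$ near zero, so the cost is positive and $p^C>p^*$. By the support theorem, the index spends time near zero with positive probability from every starting point. So the equilibrium, viewed as a contract, has $\mathcal E>0$, and \eqref{e:master} gives $\Pi<\Pi^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:limit}]
We keep the notation $h^*$, $\hat a$, and $\ell_0$.

\step{Step 1: Transparency.}
Let $\tilde\psi=\alpha\psi$ with $\alpha\in(0,1)$. The principal can privately draw a Brownian motion $Z$ and form $\tilde X:=\alpha X+\sqrt{1-\alpha^2}\,Z$, a signal with transparency $\tilde\psi$. Let her apply the optimal contract for $\tilde\psi$ to $\tilde X$, with index $\tilde Y$ and survival process $\tilde S$. The proof of Lemma~\ref{l:budget} is unchanged if the past of $Z$ is added to the filtration. So the same behavior is a best response, and $\Pi^*(\psi)\ge\Pi^*(\tilde\psi)$.

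The test $h$ induced by this contract satisfies $S^h_th_t=\E^1[\tilde S_t\Lambda(\tilde Y_t)\mid X_s,s\le t]$ almost everywhere. If the two values were equal, Theorem~\ref{t:main}(iii) would give $h=h^*$, and hence $\Pp^1(Y_t<0<\tilde Y_t)=0$ for almost every $t$. But $(Y,\tilde Y)$ has uniformly positive definite covariance, so this contradicts the support theorem.

\step{Step 2: Upper bound.}
Let $g$ be the schedule that gives the law of $T$ under $h^*$ and $\Pp^1$. Then $L(g)=L(h^*)$. Suppose the bad type takes the test, imitates fully until $t$, and then stops manipulating. His continuation loss at $t$ is at most $\bar v$, so his total loss is at most $c_t(g)$. Hence $v_0\le\underline c(g)$, and $\Pi^*\le\Pi^\infty$.

\step{Step 3: Lower bound.}
Fix a schedule $g$ and $n>1$. Let $\tau$ be the first time at which the process $M$ in \eqref{e:M}, for $y=y_0$, reaches $n$. Let $h$ equal $g$ up to $\tau$ and $\lambda$ afterward. The maximal inequality for the $\Pp^1$-martingale $M$ gives $\Pp^1(\tau<\infty)\le1/n$, so $L(h)\le L(g)+1/n$.

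Under $\Pp^{\hat a}$, the drift of $\log M$ is $\frac12\psi^2\sigma(Y_t)^2$. Optional stopping and monotone convergence give
\[
\E^{\hat a}\int_0^\tau\sigma(Y_t)^2\,dt\le\frac{2\log n}{\psi^2}.
\]
Set $c_\infty:=\lim_tc_t$. Dropping manipulation costs after $\tau$ and using the Cauchy--Schwarz inequality,
\[
C(h,\hat a)\ge\E^{\hat a}c_\tau(g)-k\,\E^{\hat a}\int_0^\tau e^{-r_At}\sigma(Y_t)\,dt\ge\underline c(g)-\frac{\kappa\sqrt{r_A\log n}}{\psi}.
\]
Let $\varepsilon$ be the argument of $\Phi$ in \eqref{e:rate}, and let $v:=(\underline c(g)-\varepsilon)^+\le C(h,\hat a)$. By \eqref{e:dual}, $U(y_0)\ge\ell_0v-L(h)$. Then \eqref{e:value}, \eqref{e:y0}, and concavity give
\[
\Pi^*\ge\omega_B\big[\Phi(v_0)+\Phi'(v_0)(v-v_0)\big]-\omega_GL(h)\ge\omega_B\Phi(v)-\omega_GL(g)-\frac{\omega_G}{n}.
\]
Since $\Phi$ is increasing and concave with $\Phi(0)=0$, we have $\Phi(v)\ge\Phi(\underline c(g))-\Phi(\varepsilon)$. Taking the supremum over $g$ proves \eqref{e:rate}.

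\step{Step 4: Equal discount rates.}
For a schedule $g$, write $x:=\E e^{-r_AT}\in[0,\bar v]$. Then $c_0(g)=\bar v$ and $c_\infty(g)=\kappa+(1-\kappa)x$. For a constant schedule, each $c_t$ is a convex combination of these two numbers, and constant schedules attain every $x\in[0,\bar v]$. If $r_P=r_A$, then $L(g)=x$, so
\[
\Pi^\infty=\max_{x\in[0,\bar v]}\big\{\omega_B\min\{\bar v,\kappa+(1-\kappa)x\}-\omega_Gx\big\}.
\]
The maximum is attained at $x=0$ or at $x=(\bar v-\kappa)^+/(1-\kappa)$. This completes (ii).

\step{Step 5: Patience.}
As $r_A\to0$, both $\bar v$ and $\bar v_P$ tend to one. By \eqref{e:Phi}, $\Phi(v)-v^{\min\{\rho,1\}}\to0$ uniformly on $[0,\bar v]$. Letting $r_A\to0$ and then $n\to\infty$ in \eqref{e:rate} gives $\Pi^\infty-\Pi^*\to0$.

The continuation loss from imitating forever is at most one, so $c_\infty(g)-c_t(g)\le1-\bar v$ for all $t$. Hence $\underline c(g)$ is within $1-\bar v$ of $\kappa+(1-\kappa)x$, uniformly in $g$. Moreover, $L(g)=\E[(e^{-r_AT})^\rho]\ge x^{\max\{\rho,1\}}$, by Jensen's inequality if $\rho\ge1$ and pointwise if $\rho<1$. So $\limsup\Pi^\infty$ is at most the stated maximum.

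Conversely, fix $x\in(0,1)$, so that eventually $x<\bar v$. The grace-period schedule with loss $x$ has $L=\bar v_P(x/\bar v)^\rho\to x^\rho$. The window schedule with loss $x$ has
\[
L=\bar v_P\big[1-(1-x/\bar v)^{(r_P+\lambda)/(r_A+\lambda)}\big]\to x .
\]
Using the first if $\rho\ge1$ and the second otherwise gives the matching lower bound.
\end{proof}

\subsection{Proofs of results in Section~\ref{s:ext}}

\begin{proof}[Proof of Proposition~\ref{p:free}]
Let $T^*$ be the termination time of $h^*$. Suppose $r_P=r_A$. By Lemma~\ref{l:dual}(i), $a\equiv0$ is a best response to $h^*$, and $\E^0e^{-r_PT^*}=v_0=\Phi(v_0)$. So the payoff is $\Pi^*$. Now let the principal secretly decide, with probability $\varepsilon$, never to terminate. The bad type's loss becomes
\[
(1-\varepsilon)C(h^*,a)+\varepsilon k\,\E^a\int_0^\infty e^{-r_At}a_t\,dt ,
\]
which is minimized only by $a=0$ almost everywhere. The payoff is $(1-\varepsilon)\Pi^*$.

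Suppose next that $r_P\ne r_A$, and that a sequence of report-free contracts has payoffs tending to $\Pi^*$. Index the objects in \eqref{e:master} by $j$. Both types face the same stopping time $T_j$. By \eqref{e:master},
\[
\Delta_{y_0}(h_j)\to0,\qquad\mathcal E_j\to0,\qquad\Phi(m_j)-b_j\to0 .
\]
The first limit implies that $h_j\to h^*$ in $dt\otimes\Pp^1$-measure on each finite horizon. By equivalence, the same holds under $\Pp^0$. Thus $\Pp^0(T_j>t)\to\Pp^0(T^*>t)$ for every $t$.

The event $\{T_j>t\}$ belongs to $\mathcal F_{T_j\wedge t}$. On this $\sigma$-field, the relative entropy of $\Pp^{a_j}$ with respect to $\Pp^0$ is
\[
\frac{\psi^2}{2}\,\E^{a_j}\int_0^{T_j\wedge t}a_{j,s}^2\,ds\le\frac{\psi^2e^{r_At}}{2k}\,\mathcal E_j\to0 .
\]
By Pinsker's inequality, $\Pp^{a_j}(T_j>t)\to\Pp^0(T^*>t)$ as well. Then \eqref{e:acct} gives $m_j\to v_0$ and $b_j\to\E^0e^{-r_PT^*}$, so that $\E^0e^{-r_PT^*}=\Phi(v_0)$. By Lemma~\ref{l:exit}, the law of $T^*$ under $\Pp^0$ is given by $g^{v_0}$. Since $v_0<\bar v$, this law puts no mass on some interval of times. But $T^*$ has density $\E^0[S^{h^*}_t\Lambda(Y_t)]$, which is positive for every $t>0$ by the support theorem. This is a contradiction.
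\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pay}]
Suppose $r_P\le r_A$. Let $y:=\min\{y_0,y_1\}$ and $\mu:=\omega_GKe^y\le p\gamma$. Fix a contract, define $h$ and $m$ as in Step~6 of the proof of Theorem~\ref{t:main}, and let $x:=\E_B\int e^{-r_At}dI_t$. Payments can only lower the bad type's loss when he uses the good type's messaging plan, so $m-x\le C(h,\hat a^y)$. Since $r_P\le r_A$, payments cost the principal at least $p\gamma x\ge\mu x$. By Lemma~\ref{l:exit} and \eqref{e:dual},
\begin{align*}
\Pi&\le\omega_B\Phi(m)-\mu m+\mu\,C(h,\hat a^y)-\omega_GL(h)\\
&\le\max_{m'\in[0,\bar v]}\big\{\omega_B\Phi(m')-\mu m'\big\}+\omega_GU(y).
\end{align*}
If $y=y_0$, the maximum is attained at $v_0$ by \eqref{e:y0}, and the bound equals $\Pi^*$. This proves (i).

If $y=y_1<y_0$, then $\mu=p\gamma<\omega_B\Phi'(v_0)$, so $m_1\ge v_0>V(y_1)$. Under the contract in (ii), report $B$ gives either type a net loss of $V(y_1)$. Truthful reports and zero manipulation are therefore best responses, as in Step~5 of that proof. The payoff is
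\[
\omega_B\Phi(m_1)-\mu\big[m_1-V(y_1)\big]-\omega_GL(h^{y_1})=\omega_B\Phi(m_1)-\mu m_1+\omega_GU(y_1),
\]
which is the bound.

Finally, suppose $r_P>r_A$. After report $G$, never terminate. After report $B$, terminate at the first opportunity and pay $\bar ve^{r_At}$ at a fixed date $t$. Without manipulation, either report gives either type zero loss, so truthful reporting is a best response. The payoff is $\omega_B\bar v_P-p\gamma\bar ve^{-\delta t}$. It tends to $\omega_B\bar v_P$ as $t\to\infty$, and no contract yields more than that.
\end{proof}

\end{document}
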